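\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
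\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\ch}{ch}

\title{Non-vanishing and simple modules for cyclotomic Hecke algebras of type~B and~D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a cyclotomic quotient of the affine Hecke algebra of type~B with parameters $p,q$ is non-zero. The criterion holds for $p^2\neq1\neq q^2$ in every characteristic other than~$2$, except for one explicit family of quotients at roots of unity. When the roots of the cyclotomic polynomial avoid $\pm p^{\pm1}$ and contain no complete $q^2$-orbit, we construct Specht modules indexed by fans of lattice paths and classify the simple modules. For generic parameters, we identify the simple modules of every cyclotomic quotient. The main step is the computation of the minimal polynomial of $X_1$ on a simple module, using quiver Hecke algebras of type~B. We also give consequences in type~D.
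\end{abstract}

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic different from $2$, and let $p,q\in K^\times$ with $q^2\neq1$. To a finitely-supported family $\Lambda=(\Lambda_i)_{i\in K^\times}$ of non-negative integers we attach the polynomial $f=\prod_i(X-i)^{\Lambda_i}$. Imposing $f(X_1)=0$ on the affine Hecke algebra of type~A gives the Ariki--Koike algebra. It has dimension $(\deg f)^n\,n!$ and has Specht modules indexed by multipartitions~\cite{AK}, whose decomposition numbers in characteristic zero are given by Ariki's theorem~\cite{Ar}. Moreover, by a result of Grojnowski~\cite{Gr}, a simple module $L$ of the affine algebra satisfies
\begin{equation}\label{eq:groj}\tag{$\clubsuit$}
f(X_1)L=0\iff\text{for each $i$, no weight of $L$ begins with $\Lambda_i+1$ entries equal to $i$.}
\end{equation}
Here a weight is a simultaneous eigenvalue of $(X_1,\dots,X_n)$.

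The affine Hecke algebra $\widehat H(B_n)$ of type~B is generated by commuting invertible elements $X_1,\dots,X_n$ and by elements $g_0,\dots,g_{n-1}$. The latter satisfy the braid relations of type~B, and the remaining relations are
\begin{align*}
(g_0-p)(g_0+p^{-1})&=0, & g_0X_1^{-1}g_0&=X_1,\\
(g_b-q)(g_b+q^{-1})&=0, & g_bX_bg_b&=X_{b+1} \qquad (b\geq1),
\end{align*}
together with $g_bX_a=X_ag_b$ for $a\neq b,b+1$. Its cyclotomic quotient $H^\Lambda(B_n)$ is again defined by $f(X_1)=0$. Poulain d'Andecy and Walker~\cite{PAWB,PAWD} identified $H^\Lambda(B_n)$ with a cyclotomic quotient of a quiver Hecke algebra of type~B, extending work of Varagnolo--Vasserot~\cite{VV}. Poulain d'Andecy and Rostam~\cite{PAR} then reduced its study to the case where the roots of $f$ lie in one orbit under inversion and multiplication by $q^2$.

These results leave open what the quotients are. Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy~\cite{BDDMP} recently observed that ``there is no analogue of the Ariki--Koike construction, and we cannot even determine when a cyclotomic quotient is non-zero''.

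\bigskip
The purpose of this paper is to address both problems. A \emph{string} of length $l$ is a set $S=\{x,xq^2,\dots,xq^{2l-2}\}\subseteq K^\times$ with $l$ elements. We put $\nu(S)=\infty$ if $q^2S=S$, and $\nu(S)=\lfloor(l+1)^2/4\rfloor$ otherwise. Define
\begin{equation}\label{eq:N}\tag{$\spadesuit$}
N(\Lambda)=\max\Bigl\{\sum_s\nu(S_s)\ :\ \prod_s\prod_{i\in S_s}(X-i)(X-i^{-1})\text{ divides }f\Bigr\},
\end{equation}
where $(S_s)$ runs over finite families of strings. We also put $\tL_i=\min(\Lambda_i,\Lambda_{i^{-1}})$ for $i\neq\pm1$, and $\tL_i=2\lfloor\Lambda_i/2\rfloor$ for $i=\pm1$.

\begin{theoremA}
Assume that $p^2\neq1$.
\begin{enumerate}[label=(\roman*)]
\item We have $H^\Lambda(B_n)\neq0$ for all $n$ if and only if $f$ has a root among $\pm p^{\pm1}$ or $N(\Lambda)=\infty$.
\item Assume that $f$ has no root among $\pm p^{\pm1}$. If $q$ is a root of unity, assume also that no $q^2$-orbit $O=O^{-1}$ satisfies $\min_{i\in O}\tL_i=1$. Then
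\[
H^\Lambda(B_n)\neq0\iff n\leq N(\Lambda).
\]
\end{enumerate}
\end{theoremA}

In the second result, multipartitions are replaced by \emph{fans}. These are nested sequences of lattice paths, and each path encodes a skew Young diagram (Definition~\ref{def:fan}).

\begin{theoremB}
Assume that $p^2\neq1$, that $f$ has no root among $\pm p^{\pm1}$, and that the support of $\tL$ contains no complete $q^2$-orbit. Then the simple $H^\Lambda(B_n)$-modules are in bijection with the tuples of $\tL$-bounded fans of total size $n$, with one fan for each maximal string of that support up to inversion.
\end{theoremB}

Each simple module is the leading composition factor of an explicit induced module, and the minimal polynomial of $X_1$ on it is read off from the fans (Theorem~\ref{thm:simples}). The rule~\eqref{eq:groj} is false in this setting (Example~\ref{ex:groj}). We prove that it does hold on the orbits of $\pm p$ when $q$ is not a root of unity and $\pm p^2\notin q^{2\Z}$. For such parameters, this identifies the simple modules of $H^\Lambda(B_n)$ for every $\Lambda$ (Corollary~\ref{cor:generic}).

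Simple modules of the affine algebra itself have been classified under various hypotheses by Kato~\cite{Ka}, Varagnolo--Vasserot~\cite{VV} and Prze\'zdziecki~\cite{Pr}, the last two following Enomoto--Kashiwara~\cite{EK}. Our contribution is to decide which of them factor through a given quotient. The closest precedents for our Specht modules are in type~A, namely Gurevich's width invariant~\cite{Gu} and the products of ladder representations of Gurevich--Lapid~\cite{GL}. We borrow spectral parameters and intertwiners from Kang--Kashiwara--Kim~\cite{KKK}, and string parametrisations from Berenstein--Zelevinsky~\cite{BZ}.

Several questions remain open. We give no dimension formula. In the family excluded from Theorem~A(ii), when $N(\Lambda)$ is finite, we only prove that the largest $n$ with $H^\Lambda(B_n)\neq0$ is finite and at least $N(\Lambda)$. We do not classify the simple modules outside the two settings above, and for $p^2=1$ and in type~D we must exclude a few more roots of $f$.

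\paragraph{Organisation of the paper.}
Section~\ref{sec:fans} introduces fans and counts them. In Section~\ref{sec:QHA} we recall the quiver Hecke algebras of type~B and study induced modules with a spectral parameter. In Section~\ref{sec:cyclo} we show that the cyclotomic relation propagates from $y_1$ to all the $y_a$, and we deduce an inequality satisfied by every non-zero block. Section~\ref{sec:simples} contains the classification by fans, and Section~\ref{sec:p} treats the orbit of $p$. In Section~\ref{sec:Hecke} we return to Hecke algebras.

\section{Fans of lattice paths}\label{sec:fans}

In this section $I$ is either $\Z$ or $\frac12+\Z$.

\subsection{Definition}

A \emph{segment} is a real interval $[a,b]$ with $a\leq b$ in $I$. A \emph{ladder} is a finite sequence of segments $[a_1,b_1],\dots,[a_r,b_r]$ with $a_1<\dots<a_r$ and $b_1<\dots<b_r$. For $t\in\frac12\Z$, let $h(t)$ be the number of its segments containing $t$. Then $h:\frac12\Z\to\N$ is finitely supported and
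\[
h(i)-h(i\pm\tfrac12)\in\{0,1\}\qquad\text{for all }i\in I.
\]
We call such a function a \emph{path}. Every path comes from a unique ladder: the left ends are the $i\in I$ with $h(i)>h(i-\frac12)$, and the right ends are those with $h(i)>h(i+\frac12)$. We identify paths and ladders.

The \emph{support} of $h$ is $\{i\in I:h(i)>0\}$ and its \emph{size} is $\sum_{i\in I}h(i)$. If the support is contained in a finite set $S$, then $h(i)$ is at most the distance from $i$ to $I\setminus S$, and some path attains this bound for all $i$. In particular,
\begin{equation}\label{eq:size}
\text{the largest size of a path supported on $l$ consecutive elements of $I$ is }\lfloor(l+1)^2/4\rfloor.
\end{equation}

\begin{definition}\label{def:fan}
A \emph{fan} is a sequence $T=(h_1,h_2,\dots)$ of paths, almost all zero, such that
\[
\mu^t(T)=\bigl(h_1(t),h_1(-t),h_2(t),h_2(-t),\dots\bigr)
\]
is a partition for every $t\in\frac12\N$. Its \emph{size} is the sum of the sizes of the $h_s$. For $i\in I$, we denote by $\ell_i(T)$ the number of non-zero parts of $\mu^{|i|}(T)$. Given $\Lambda\in\N^I$, the fan is \emph{$\Lambda$-bounded} if $\ell_i(T)\leq\Lambda_i$ for all $i\in I$.
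\end{definition}

The \emph{weight} of a finite multiset of segments is the family $\beta=(\beta_i)_{i\in I}$, where $\beta_i$ is the number of segments containing $i$ plus the number containing $-i$. It does not change when a segment $[a,b]$ is replaced by its \emph{opposite} $[-b,-a]$. The weight of a fan is the weight of the union of its ladders.

\subsection{Enumeration}

The following identity belongs to the theory of growth diagrams (compare~\cite{Kr}).

\begin{proposition}\label{prop:count}
The number of fans of weight $\beta$ equals the number of multisets of weight $\beta$ of segments taken up to opposition.
\end{proposition}

\begin{proof}
Conjugating the partitions $\mu^t(T)$ identifies fans with sequences of partitions $(\kappa^t)_{t\in\frac12\N}$ such that $\kappa^t$ is empty for large $t$, the rows of $\kappa^0$ are even, and $\kappa^i/\kappa^{i\pm1/2}$ is a horizontal strip whenever $i\in I$ and both indices are non-negative.

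For $i\in I$ with $i>0$, record $\beta_i=|\kappa^i|$ by a variable $x_i$. If $0\in I$, record $\beta_0=|\kappa^0|$ by $x_0^{1/2}$. For $b\geq0$, let $u_b$ be $\prod_{0<i\leq b}x_i$, multiplied by $x_0^{1/2}$ if $0\in I$, and put $u_{-1/2}=1$. Read the sequence by decreasing $t$. The monomial of the fan is obtained by giving the value $u_b$ to each box added on reaching $b\in I$, and the value $u_{a-1}^{-1}$ to each box removed on leaving $a\in I$.

Let $A(u)$ and $A^*(u)$ be the operators which respectively add and remove a horizontal strip, with a factor $u$ for each box. We have $A^*(v)A(u)=(1-uv)^{-1}A(u)A^*(v)$ and $A^*(v)\emptyset=\emptyset$. We also have Littlewood's identity $\sum_\kappa s_\kappa(u)=\prod_{a\leq b}(1-u_au_b)^{-1}$, where $\kappa$ runs over the partitions with even rows; see~\cite[I.5]{Ma} for these formulas. Commuting all the removals to the beginning, we find the generating series
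\[
\prod_{0<a\leq b}\frac1{1-u_b/u_{a-1}}\ \prod_{0\leq a\leq b}\frac1{1-u_au_b}\,.
\]
Its factors correspond to the segments $[a,b]$ and $[-a,b]$ respectively. These form a set of representatives for the segments up to opposition.
\end{proof}

\section{Quiver Hecke algebras for type B}\label{sec:QHA}

\subsection{Definition}\label{subsec:def}

We consider two kinds of quivers $\Gamma$, with vertex set $I$ and an arrow-reversing involution $\theta$.
\begin{itemize}
\item The \emph{Hecke quivers}: $I\subseteq K^\times$ is a finite union of sets $I_x=\{x^{\pm1}q^{2k}:k\in\Z\}$, the arrows are $i\to q^2i$, and $\theta(i)=i^{-1}$.
\item The two \emph{linear quivers}: $I=\Z$ or $I=\frac12+\Z$, the arrows are $i\to i+1$, and $\theta(i)=-i$. After adjoining an indeterminate $q$ to $K$, they become Hecke quivers via $i\mapsto q^{2i}$.
\end{itemize}
The definitions below also apply to their $\theta$-stable full subquivers.

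For $i\neq j$, let $|i\to j|$ be the number of arrows from $i$ to $j$. Put $d(i,j)=|i\to j|+|j\to i|$ and $Q_{ij}(u,v)=(-1)^{|i\to j|}(u-v)^{d(i,j)}$. Put $d(i,i)=-2$ and $Q_{ii}=0$. Let $\lambda\in\N^I$ vanish at the fixed points of $\theta$. Unless stated otherwise, $\gamma\in K^I$ is the indicator function of these fixed points. Put $d(i)=\lambda_i+\lambda_{\theta(i)}$ if $\gamma_i=0$, and $d(i)=-2$ otherwise.

The group $B_n=\langle r_0,\dots,r_{n-1}\rangle$ of signed permutations acts on the set $I^n$ of \emph{words}: $r_0$ applies $\theta$ to the first letter, and $r_b$ exchanges the letters in positions $b$ and $b+1$. An orbit $\beta$ is determined by the numbers
\[
\beta_i=\#\{a:i_a=i\}+\#\{a:i_a=\theta(i)\},\qquad\bi\in\beta.
\]
For the linear quivers, orbits are thus identified with the weights of Section~\ref{sec:fans}.

\begin{definition}[{\cite[\S3.1]{PAR}}]
The algebra $V_\beta=V_\beta(\Gamma,\lambda,\gamma)$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in\beta$, with sum $1$, by elements $y_1,\dots,y_n$ commuting with each other and with the $e(\bi)$, and by $\psi_0,\dots,\psi_{n-1}$. We require $\psi_be(\bi)=e(r_b\bi)\psi_b$, that $\psi_a\psi_b=\psi_b\psi_a$ for $|a-b|>1$, and that $\psi_0y_a=y_a\psi_0$ for $a>1$. Finally, the following relations hold for $b\geq1$ after right multiplication by $e(\bi)$:
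\begin{align}
\psi_by_a-y_{r_b(a)}\psi_b&=\delta_{i_b,i_{b+1}}(\delta_{a,b+1}-\delta_{a,b}),\qquad \psi_b^2=Q_{i_bi_{b+1}}(y_b,y_{b+1}),\notag\\
\psi_{b+1}\psi_b\psi_{b+1}-\psi_b\psi_{b+1}\psi_b&=\delta_{i_b,i_{b+2}}\frac{Q_{i_bi_{b+1}}(y_b,y_{b+1})-Q_{i_bi_{b+1}}(y_{b+2},y_{b+1})}{y_b-y_{b+2}},\notag\\
\psi_0y_1+y_1\psi_0&=2\gamma_{i_1},\qquad
\psi_0^2=\begin{cases}(-1)^{\lambda_{\theta(i_1)}}y_1^{d(i_1)}&\text{if }\gamma_{i_1}=0,\\0&\text{otherwise,}\end{cases}\label{rel:psi0}\\
(\psi_0\psi_1)^2-(\psi_1\psi_0)^2&=\begin{cases}(-1)^{\lambda_{\theta(i_1)}}\frac{(-y_1)^{d(i_1)}-y_2^{d(i_1)}}{y_1+y_2}\psi_1\quad\text{if }\gamma_{i_1}=0,\ i_2=\theta(i_1),\\[4pt]
\gamma_{i_2}\frac{Q_{i_2i_1}(y_1,-y_2)-Q_{i_2i_1}(y_1,y_2)}{y_1y_2}(y_1\psi_0-\gamma_{i_1})\quad\text{otherwise.}\end{cases}\label{rel:braid}
\end{align}
The cyclotomic quotient $V_\beta^\Lambda$ is defined by $y_1^{\Lambda_{i_1}}e(\bi)=0$ for all $\bi\in\beta$. We write $V_n$ and $V_n^\Lambda$ for the direct sums over all orbits in $I^n$.
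\end{definition}

These algebras are graded by $\deg y_a=2$, $\deg\psi_0e(\bi)=d(i_1)$ and $\deg\psi_be(\bi)=d(i_b,i_{b+1})$. For $w\in B_n$, we define $\psi_w$ using a fixed reduced expression. We need the following known results.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K:pbw} The elements $y_1^{k_1}\cdots y_n^{k_n}\psi_we(\bi)$ form a basis of $V_\beta$. The generators other than $\psi_0$ generate the usual quiver Hecke algebra $R_n$ of $\Gamma$ \cite[\S3.2]{PAR}. The $y_a$ are nilpotent in $V_\beta^\Lambda$ by \cite[Lemma 2.1]{BK}, so $V_\beta^\Lambda$ is finite-dimensional.
\item\label{K:iso} Let $\Gamma$ be a Hecke quiver containing the support of $\Lambda$. If $p^2\neq1$, then $H^\Lambda(B_n)\simeq V_n^\Lambda(\Gamma,\lambda,\gamma)$, where $\lambda$ is the indicator function of $\{\pm p\}$. If $p^2=1$, the same holds with $\lambda=0$ and $\gamma=0$. The $e(\bi)$ correspond to the projections onto the generalised weight spaces, and $y_ae(\bi)$ to $(X_a-i_a)e(\bi)$ times a unit commuting with it \cite{PAWB,PAWD}.
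\item\label{K:dec} If $\Gamma$ is a disjoint union of $\theta$-stable quivers $\Gamma^{(j)}$ with no arrows between them, then
\[
V_n^\Lambda(\Gamma)\simeq\bigoplus_{n_1+\dots+n_r=n}\mathrm{Mat}_{\binom{n}{n_1,\dots,n_r}}\Bigl(\bigotimes_jV_{n_j}^{\Lambda^{(j)}}(\Gamma^{(j)})\Bigr),
\]
where $\Lambda^{(j)}$ is the restriction of $\Lambda$. These isomorphisms are compatible as $\Lambda$ varies \cite[\S4]{PAR}.
\end{enumerate}

Unless scalars have been extended, a \emph{module} is finite-dimensional, is the sum of its subspaces $e(\bi)M$, and has the $y_a$ acting nilpotently. Its character is $\ch M=\sum_{\bi}\dim e(\bi)M\cdot\bi$. The \emph{words of $M$} are those occurring in $\ch M$.

\begin{definition}
For a $V_n$-module $M$, let $m_i(M)$ be the least $m\geq0$ such that $y_1^me(\bi)M=0$ whenever $i_1=i$. For an $R_l$-module $X$, let $m'_i(X)$ be the least $m\geq0$ such that $y_a^me(\bi)X=0$ for all $a$ and $\bi$ with $i_a=i$.
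\end{definition}

Thus $M$ factors through $V_n^\Lambda$ if and only if $m_i(M)\leq\Lambda_i$ for all $i$.

\subsection{Induced modules}

Let $M$ be a $V_n$-module and $X$ an $R_l$-module. Put $M\circ X=V_{n+l}\otimes_{V_n\otimes R_l}(M\otimes X)$. Let $\cD$ be the set of minimal representatives of $B_{n+l}/(B_n\times\mathfrak S_l)$. It consists of the signed permutations $w$ such that
\begin{equation}\label{eq:D}
0<w(1)<\dots<w(n)\qquad\text{and}\qquad w(n+1)<\dots<w(n+l).
\end{equation}
By~\ref{K:pbw} we have $M\circ X=\bigoplus_{w\in\cD}\psi_w\otimes M\otimes X$. Writing $\star$ for the shuffle product of words, we obtain
\begin{equation}\label{eq:shuffle}
\ch(M\circ X)=\ch M\star[\ch X],\qquad[j_1\cdots j_l]=\sum_{k=0}^l\bigl(\theta(j_k)\cdots\theta(j_1)\bigr)\star(j_{k+1}\cdots j_l),
\end{equation}
where $[\,\cdot\,]$ is extended linearly.

The polynomials $Q_{ij}$ depend only on $u-v$. As in~\cite{KKK}, we can therefore make $X[z]=X\otimes K[z]$ into an $R_l$-module on which $y_a$ acts by $y_a+z$. Then $\cM=M\circ X[z]$ is free over $K[z]$ and $\cM/z\cM=M\circ X$. For $w\in\cD$, let $\cM_w$ be the generalised eigenspace of $(y_1,\dots,y_{n+l})$ in $K(z)\otimes_{K[z]}\cM$ for the eigenvalue
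\[
\zeta(w)=w\cdot(0,\dots,0,z,\dots,z).
\]
Let $\psi'_w$ be the product defining $\psi_w$ taken in reverse order, and put $y_{-a}=-y_a$.

\begin{lemma}\label{lem:generic}
We have $K(z)\otimes_{K[z]}\cM=\bigoplus_{w\in\cD}\cM_w$ and $\cM_1=M\otimes X\otimes K(z)$. For $w\in\cD$, let $\tau_w:\cM_1\to\cM_w$ and $\tau'_w:\cM_w\to\cM_1$ be the corresponding components of $\psi_w$ and $\psi'_w$.
\begin{enumerate}[label=(\roman*)]
\item The maps $\tau_w$ and $\tau'_w$ are bijective. Moreover $\tau_wy_a=y_{w(a)}\tau_w$ and $\tau_we(\bi)=e(w\bi)\tau_w$.
\item If $w\in\mathfrak S_{n+l}$, then $\tau'_w\tau_we(\bi)=\pm\prod(y_a-y_b)^{d(i_a,i_b)}e(\bi)$, where the product is over $a<b$ with $w(a)>w(b)$.
\end{enumerate}
The same holds for induction from $R_n\otimes R_l$ to $R_{n+l}$, with $\cD\cap\mathfrak S_{n+l}$ in place of $\cD$.
\end{lemma}

\begin{proof}
The filtration of $\cM$ by the length of $w$ is stable under the $y_a$, and their only eigenvalue on the layer indexed by $w$ is $\zeta(w)$. The $\zeta(w)$ are distinct since $2\neq0$. This gives the decomposition.

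Let $w\in\cD$. If $r_bw\notin\cD$, then $r_b$ fixes $\zeta(w)$. In this case $\psi_b$ preserves $\cM_w$, because it commutes with the $r_b$-invariant polynomials. Suppose that $r_bw\in\cD$. Then $y_b-y_{b+1}$ (for $b\geq1$) or $y_1$ (for $b=0$) is invertible on $\cM_w$. On $e(\bi)\cM_w$, put
\[
\tau_b=\psi_b+\delta_{i_b,i_{b+1}}(y_b-y_{b+1})^{-1},\qquad\tau_0=\psi_0-\gamma_{i_1}y_1^{-1}.
\]
The defining relations give $\tau_by_a=y_{r_b(a)}\tau_b$ for all $b\geq 0$. They also give $\tau_b^2=\pm(y_b-y_{b+1})^{d(i_b,i_{b+1})}$ for $b\geq1$, and $\tau_0^2=\pm y_1^{d(i_1)}$. Hence $\psi_b$ maps $\cM_w$ into $\cM_w\oplus\cM_{r_bw}$, and its second component is the bijection $\tau_b$.

In particular each $\psi_b$ changes the length of the index by at most one. Every right factor of a reduced expression of $w\in\cD$ lies in $\cD$. So $\tau_w$ and $\tau'_w$ are the products of the $\tau_b$ along this expression and along its reverse, and (i) and (ii) follow. The proof for $R_{n+l}$ is the same.
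\end{proof}

\begin{corollary}\label{cor:upper}
We have $m_i(M\circ X)\leq m_i(M)+m'_i(X)+m'_{\theta(i)}(X)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:D}, either $w^{-1}(1)=1$ or $|w^{-1}(1)|>n$. By Lemma~\ref{lem:generic}(i), the operator
\[
y_1^{m_i(M)}(y_1-z)^{m'_i(X)}(y_1+z)^{m'_{\theta(i)}(X)}
\]
therefore kills $e(\bi)\cM_w$ for every $w$ when $i_1=i$. So it kills the free $K[z]$-module $e(\bi)\cM$, and we may set $z=0$.
\end{proof}

\section{Consequences of the cyclotomic relation}\label{sec:cyclo}

In this section and the next one we assume that $\lambda=0$.

If $\theta(i)\neq i$, conjugation by $\psi_0$ exchanges the cyclotomic relations at $i$ and $\theta(i)$. If $\theta(i)=i$, then $\psi_0y_1^{2k+1}+y_1^{2k+1}\psi_0=2y_1^{2k}$ on words beginning with $i$. Define $\tL$ as in the introduction, with $\theta$ in place of inversion. Then
\begin{equation}\label{eq:tilde}
V_n^\Lambda=V_n^{\tL}.
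\end{equation}

\subsection{Propagation}

\begin{lemma}\label{lem:scalar}
Let $n\geq1$ and $i\in I$. A $V_n$-module on which $y_n=0$ and all of whose words end with $i$ is zero.
\end{lemma}

\begin{proof}
Extending scalars, we may assume that $\Gamma$ is a Hecke quiver. We extend them again by adjoining an indeterminate $p$. Since $\pm p\notin I$, the isomorphism~\ref{K:iso} for large $\Lambda$ turns our module into an $\widehat H(B_n)$-module on which $X_n$ acts by the scalar $i$.

The element $\pi=g_0^{-1}X_1$ satisfies $\pi^2=1$. Let $g=g_1\cdots g_{n-1}$ and $J=g_{n-1}\cdots g_1g_0g_1\cdots g_{n-1}$. Then $X_n=Jg^{-1}\pi g$, so $J^2$ acts by $i^2$. Now $J$ is a Jucys--Murphy element of the finite Hecke algebra of type~B, and its eigenvalues lie in $pq^{2\Z}\cup-p^{-1}q^{2\Z}$ \cite{AK}. As $p$ is an indeterminate, the module is zero.
\end{proof}

\begin{proposition}\label{prop:propagation}
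In $V_n^\Lambda$ we have $y_a^{\Lambda_{i_a}}e(\bi)=0$ for all $a$ and $\bi$. In particular, $V_\beta^\Lambda=0$ unless all letters of $\beta$ lie in the support of $\tL$.
\end{proposition}

\begin{proof}
We use induction on $a$, the case $a=1$ being the definition. Let $a\geq2$, fix $i$ and $\beta$, and put $c=\sum_{i_a=i}y_a^{\Lambda_i}e(\bi)\in V_\beta^\Lambda$.

Suppose that $i_{a-1}=i_a=i$. The element $(1+(y_{a-1}-y_a)\psi_{a-1})e(\bi)$ has square $e(\bi)$ and conjugates $y_{a-1}$ to $y_a$. So $ce(\bi)=0$ by induction. Suppose that $i_{a-1}\neq i_a=i$. Then
\[
\psi_{a-1}ce(\bi)=y_{a-1}^{\Lambda_i}e(r_{a-1}\bi)\psi_{a-1}=0,
\]
again by induction. Hence $\psi_{a-1}c=0$.

The element $c$ commutes with all other generators of $V_a$. So $cV_\beta^\Lambda$ is a left $V_a$-module on which $\psi_{a-1}$ acts by zero, and all its words end with $i$. The nilpotent operator $y_a$ is an endomorphism of this module. Its kernel is zero by Lemma~\ref{lem:scalar}, so $c=0$.
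\end{proof}

\subsection{An inequality for non-zero blocks}

The next proposition provides our lower bounds for Jordan blocks. The idea is to send a long segment through the whole module and back, and to compute the degree of the resulting operator.

\begin{proposition}\label{prop:inequality}
Let $\Gamma$ be a linear quiver. If $V_\beta^\Lambda\neq0$, then $\beta_i-\beta_{i+1}\leq\tL_i$ for all $i\in I$ with $i\geq0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:tilde} we may assume that $\Lambda=\tL$. Let $M$ be the graded module $V_\beta^\Lambda$, with $\beta\subseteq I^n$. Choose $r\in I$ such that $r-1$ exceeds $i$ and all letters of $\beta$. Let $X$ be the one-dimensional $R_l$-module with word $(-r,-r+1,\dots,i)$, on which all $y_a$ and $\psi_b$ act by zero. Then $\cM=M\circ X[z]$ is graded, with $\deg z=2$.

Let $w\in\cD$ be given by $w(n+k)=-(n+l+1-k)$. It sends the word $(\bj,-r,\dots,i)$ to $(\bj,-i,\dots,r)$. On $M[z]=1\otimes M\otimes X[z]$, consider
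\[
\Theta=\psi'_w\;y_{n+1}^{\Lambda_i}\,(y_{n+1}-z)\;\psi_w .
\]

$\bullet$ \emph{The map $\Theta$ preserves $M[z]$.} Its image involves only words with $-r$ in position $n+1$. In $\psi_u\otimes M\otimes X[z]$ such a word requires $u(n+1)=n+1$, and then $u=1$ by~\eqref{eq:D}.

$\bullet$ \emph{The map $\Theta$ is injective.} The space $\psi_wM[z]$ involves only words $\bi$ with $i_{n+1}=-i$. Let $u\in\cD$. By Lemma~\ref{lem:generic}(i), the action of $y_{n+1}$ on $e(\bi)\cM_u$ is of one of three kinds. It may be the action of some $y_a$ on a letter $-i$ of $M$, and then $y_{n+1}^{\Lambda_i}=0$ by Proposition~\ref{prop:propagation}. It may be the scalar $z$. Finally, it may be the scalar $-z$. In this last case position $n+1$ comes from the last letter $i$ of $X$, so $u(n+l)=-(n+1)$ and $u=w$ by~\eqref{eq:D}. Therefore $\Theta=2(-z)^{\Lambda_i+1}\tau'_w\tau_w$, which is injective.

$\bullet$ \emph{The degree of $\Theta$.} In $\psi_w$, each letter $k$ of $X$ crosses each letter $j$ of $M$ twice, contributing $d(k,j)+d(k,-j)$. Since $\sum_{k=-r}^id(k,j)=\delta_{j,i+1}-\delta_{j,i}$, these crossings contribute $\beta_{i+1}-\beta_i$ in total. The remaining contribution is
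\[
\sum_{-r\leq k<k'\leq i}d(-k,k')+\sum_{-r\leq k\leq i}d(k).
\]
We count the pairs with $k+k'$ equal to $0$, $1$ and $-1$. For $I=\Z$ this gives $-2i+i+(i+1)-2=-1$, where the last term is $d(0)$. For $I=\frac12+\Z$ and $s=i+\frac12$ it gives $-2s+(s-1)+s=-1$. The reversed product $\psi'_w$ has the same degree as $\psi_w$. Thus $\Theta$ is homogeneous of degree $2(\Lambda_i-\beta_i+\beta_{i+1})$.

The grading of $M[z]\neq0$ is bounded below, so an injective endomorphism cannot have negative degree.
\end{proof}

\section{Simple modules for the linear quivers}\label{sec:simples}

In this section $\Gamma$ is a linear quiver and $\lambda=0$.

\subsection{Bounding the number of simple modules}

Let $\fn$ be the Lie algebra of finitary strictly upper triangular matrices over $\mathbb Q$. It has Chevalley generators $e_i$, $i\in I$, and a basis of matrix units $e_{[a,b]}$ indexed by segments. Let $U=U(\fn)$, and let $U_\beta$ be the span of the monomials $e_{i_1}\cdots e_{i_n}$ with $\bi\in\beta$. We use two results of Khovanov--Lauda~\cite[\S\S2.5, 3.2]{KL}. The characters of the simple $R_l$-modules are linearly independent. Moreover, characters satisfy the Serre relations, so $\ch M$ defines a linear form $e_{i_1}\cdots e_{i_n}\mapsto\dim e(\bi)M$ on $U$.

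The proof of the next lemma follows the Langlands-type argument of Evens--Mirkovi\'c~\cite{EM}.

\begin{lemma}\label{lem:independent}
The characters of the simple $V_\beta$-modules are linearly independent.
\end{lemma}

\begin{proof}
We use induction on $n$. If all letters of $\beta$ are $0$, then $V_\beta$ is the nil-Hecke algebra of type $B_n$. Since $2$ is invertible, it is a matrix algebra over $K[y_1,\dots,y_n]^{B_n}$ \cite{De}, and there is only one simple module.

Otherwise, suppose that there is a non-trivial relation, and consider the words of the simple modules $L$ occurring in it. Let $c(\bj)$ be the sum of the letters of $\bj$, or its negative, the sign being chosen so that $c$ is positive on some suffix of one of these words. Let $m>0$ be the maximum of $c$ on all their suffixes, and let $l$ be the least length of a suffix attaining it. Let $e$ be the sum of the $e(\bi)$ whose suffix of length $l$ has value $m$.

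Suppose that $eL\neq0$, and choose a simple $V_{n-l}\otimes R_l$-submodule $L'\otimes X$ of $eL$. Then $L$ is a quotient of $L'\circ X$. By the choice of $m$ and $l$, suffixes of words of $L'$ have $c\leq0$, and proper suffixes of words of $X$ have $c<m$. Hence non-empty prefixes of words of $X$ have $c>0$.

By~\eqref{eq:shuffle}, a suffix of a word of $L'\circ X$ is a shuffle of a suffix from $L'$, a suffix from $X$, and a reversed and negated prefix from $X$. It has value $m$ and length $l$ only if it is the whole word from $X$. So $e(L'\circ X)=L'\otimes X$. It follows that $eL=L'\otimes X$, and that $L$ is the only composition factor of $L'\circ X$ not killed by $e$.

The non-zero modules $eL$ are thus simple and pairwise non-isomorphic. Their characters are independent by induction and~\cite{KL}. Applying $e$ to the relation gives a contradiction.
\end{proof}

Let $\fk\subseteq\fn$ be the span of the elements $e_{[a,b]}-e_{[-b,-a]}$. It is the positive part of an orthogonal Lie algebra. It is generated by its simple root vectors, namely the $e_i-e_{-i}$ for $i>0$ and, when $I=\Z$, the element
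\[
\xi=e_{[0,1]}-e_{[-1,0]}=e_0e_1+e_0e_{-1}-e_1e_0-e_{-1}e_0.
\]

\begin{lemma}\label{lem:invariance}
The character of any $V_n$-module vanishes on $\fk U$.
\end{lemma}

\begin{proof}
It vanishes on $(e_i-e_{-i})U$ because $\psi_0$ is invertible on words beginning with $i\neq0$. For $\xi U$, by restriction it suffices to consider modules over $V_\beta$ with $\beta=\{(0,\pm1),(\pm1,0)\}$.

On $e(\pm1,0)$, the right-hand side of~\eqref{rel:braid} is $\pm2\psi_0$. So $e(\pm1,0)$ lies in the ideal generated by $e(0,1)$ and $e(0,-1)$. By~\ref{K:pbw}, each of the two algebras $e(0,\pm1)V_\beta e(0,\pm1)$ is generated by $y_1,y_2,\psi_0$ and is isomorphic to $\mathrm{Mat}_2(K[y_1^2,y_2])$. Hence $V_\beta$ has at most two simple modules. By~\eqref{eq:shuffle}, the modules induced from the one-dimensional $R_2$-modules with words $(0,\pm1)$ have characters
\[
2\,(0,\pm1)+(1,0)+(-1,0).
\]
These are independent, so they span the space of characters. Both vanish on $\xi$.
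\end{proof}

\begin{corollary}\label{cor:bound}
The number of simple $V_\beta$-modules is at most $\dim(U/\fk U)_\beta$, and this dimension is the number of fans of weight $\beta$.
\end{corollary}

\begin{proof}
The first assertion follows from the two lemmas. The space $\fn/\fk$ has a homogeneous basis indexed by the segments up to opposition. So the second follows from the Poincar\'e--Birkhoff--Witt theorem and Proposition~\ref{prop:count}.
\end{proof}

\subsection{Specht modules}

Let $h$ be a ladder with segments $[a_s,b_s]$. Consider the boxes $(s,j)$ with $j\in I\cap[a_s,b_s]$, partially ordered by $(s,j)<(s,j+1)$ and $(s+1,j+1)<(s,j)$. This is a skew Young diagram in which $(s,j)$ has content $j$. By Kleshchev--Ram~\cite{KR}, there is an $R_l$-module $X(h)$ on which all $y_a$ act by zero, and whose character is the sum of the content words of the standard tableaux of this shape.

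\begin{definition}
The \emph{Specht module} of a fan $T=(h_1,h_2,\dots)$ is
\[
S(T)=K\circ X(h_1)\circ X(h_2)\circ\cdots,
\]
where $K$ is the trivial $V_0$-module and the inductions are performed from left to right.
\end{definition}

By Corollary~\ref{cor:upper} we have
\begin{equation}\label{eq:Specht}
m_i(S(T))\leq\ell_i(T)\qquad\text{for all }i\in I.
\end{equation}

Let $E_j$ be the operator which deletes the last letter of a word if it is $j$, and gives zero otherwise. Let $E_j^*$ do the same with the first letter. Then $E_j$ is a derivation for $\star$, and~\eqref{eq:shuffle} gives
\begin{equation}\label{eq:E}
E_j[x]=[E_jx]+[E^*_{-j}x].
\end{equation}
On the characters $\ch X(h)$ these operators act as follows. If $j$ is a right end of $h$ and $j-1$ is not, then $E_j$ replaces this right end by $j-1$. If $j$ is a left end and $j+1$ is not, then $E_j^*$ replaces this left end by $j+1$. A segment which becomes empty is deleted. In all other cases the result is zero.

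Fix $\beta$, and fix a positive $r\in I$ larger than all its letters. For $t\in\frac12\N$ with $t<r$, put
\[
\bs_t=\begin{cases}(t+1,t+2,\dots,r)&\text{if }t\in I,\\(-t-\frac12,-t-\frac32,\dots,-r)&\text{otherwise.}\end{cases}
\]
Let $x\neq0$ be a combination of words of $\beta$ with non-negative coefficients. Let $j$ run through the concatenation $\bs_{r-1/2}\,\bs_{r-1}\cdots\bs_{1/2}\,\bs_0$. At each step, apply $E_j$ as many times as possible without obtaining zero. We denote by $v(x)$ the sequence of exponents, and by $\beta^t(x)$ the orbit of the words which remain after $\bs_t$. The orbits $\beta^t(x)$ are determined by $\beta$ and $v(x)$.

We order the sequences $v(x)$ lexicographically. Positivity and the Leibniz rule give
\begin{equation}\label{eq:valuation}
v(x+x')=\max(v(x),v(x')),\qquad v(x\star x')=v(x)+v(x').
\end{equation}
We write $v(M)$ and $\beta^t(M)$ when $x=\ch M$, and $\lceil t\rceil$ for the least element of $I$ which is at least $t$.

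\begin{lemma}\label{lem:string}
For every fan $T$ of weight $\beta$, every $t\in\frac12\N$ with $t<r$, and every $k\in\N$, we have
\[
\beta^t(S(T))_{\lceil t\rceil+k}=\sum_{s\geq1}\max\bigl(\mu^t_s(T)-k,0\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:shuffle} and~\eqref{eq:valuation}, it suffices to follow the procedure for $x=[\ch X(h)]$, where $h$ is a single path. The letters $j$ used are non-zero. So $E_j$ and $E^*_{-j}$ remove different boxes, and each can be applied at most once in succession. By~\eqref{eq:E}, each step applies those of the two operators which give a non-zero result. At every stage we therefore have a positive multiple of $[\ch X(h')]$ for some ladder $h'$.

We claim that the following property holds after $\bs_t$, together with its mirror image under opposition.
\begin{quote}
$(P_t)$ The paths $h'$ and $h$ agree on $[0,t]$. No left end of $h'$ is greater than $t$. The right ends of $h'$ which are at least $t$ are $\lceil t\rceil,\dots,\lceil t\rceil+h(t)-1$.
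\end{quote}
The claim gives $h'(\pm(\lceil t\rceil+k))=\max(h(\pm t)-k,0)$, which proves the lemma.

Property $(P_r)$ holds at the start. Let $i\in I$ with $i+\frac12\geq0$, and assume $(P_{i+1})$. We describe the operations on boxes of positive content. Those on boxes of negative content are their mirror images, and they do not affect the ends considered here.

The sequence $\bs_{i+1/2}$ acts through $E^*_{i+1},E^*_{i+2},\dots$. If $h(i+1)=h(i+\frac12)$, then no left end exceeds $i$ and nothing happens. Otherwise the last segment is $[i+1,i+h(i+1)]$, and it is removed box by box. In both cases $(P_{i+1/2})$ holds.

If $i\geq0$, the sequence $\bs_i$ then acts through $E_{i+1},E_{i+2},\dots$. If $h(i)>h(i+\frac12)$, then $i$ is a right end. The right ends from $i$ onwards are then consecutive, and nothing happens. Otherwise the right ends $i+1,i+2,\dots$ decrease by one in turn. In both cases $(P_i)$ holds.
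\end{proof}

We can now prove the central result of the paper.

\begin{theorem}\label{thm:simples}
Let $\Gamma$ be a linear quiver and let $\lambda=0$.
\begin{enumerate}[label=(\roman*)]
\item For each fan $T$ of weight $\beta$, the module $S(T)$ has, up to isomorphism, a unique composition factor $D(T)$ with $v(D(T))=v(S(T))$. Its other composition factors have smaller $v$.
\item The map $T\mapsto D(T)$ is a bijection from the fans of weight $\beta$ to the isomorphism classes of simple $V_\beta$-modules.
\item We have $m_i(D(T))=m_i(S(T))=\ell_i(T)$ for all $i\in I$.
\end{enumerate}
Consequently, the simple $V_\beta^\Lambda$-modules are the $D(T)$ with $T$ a $\Lambda$-bounded fan of weight $\beta$, and for these fans $S(T)$ is a $V_\beta^\Lambda$-module.
\end{theorem}

\begin{proof}
By~\eqref{eq:valuation}, $v(S(T))$ is the maximum of $v$ on the composition factors of $S(T)$. Choose a factor $D(T)$ attaining it. By Lemma~\ref{lem:string}, $v(S(T))$ determines all the partitions $\mu^t(T)$, hence $T$. So the $D(T)$ have distinct values of $v$. By Corollary~\ref{cor:bound} they exhaust the simple modules. This proves (i) and (ii).

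For (iii), put $\Lambda_j=m_j(D(T))$ for all $j$, and let $0\leq i<r$ be in $I$. The orbit $\beta'=\beta^i(D(T))$ equals $\beta^i(S(T))$, so Lemma~\ref{lem:string} gives $\beta'_i-\beta'_{i+1}=\ell_i(T)$. Some word of $D(T)$ has a prefix in $\beta'$. By restriction we obtain a non-zero $V_{\beta'}^\Lambda$-module. Proposition~\ref{prop:inequality} now gives
\[
\ell_i(T)\leq\tL_i\leq m_{\pm i}(D(T))\leq m_{\pm i}(S(T)),
\]
and we conclude by~\eqref{eq:Specht}. For $|i|\geq r$ all three numbers are zero.
\end{proof}

\begin{example}\label{ex:groj}
Let $I=\frac12+\Z$ and let $T$ consist of the single segment $[-\frac32,\frac32]$. Then $m_{3/2}(D(T))=2$. However, by~\eqref{eq:shuffle} no word of $S(T)$ begins with $(\frac32,\frac32)$. So~\eqref{eq:groj} fails in type~B.
\end{example}

\subsection{Cyclotomic quotients}

\begin{corollary}\label{cor:threshold}
We have $V_\beta^\Lambda\neq0$ if and only if there is a $\Lambda$-bounded fan of weight $\beta$. For $s\geq1$, let
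\[
A_s=\{i>0:\tL_i\geq2s-1\}\cup\{i\leq0:\tL_i\geq2s\}.
\]
Then $V_n^\Lambda\neq0$ if and only if $n\leq\sum_s\sum_S\lfloor(|S|+1)^2/4\rfloor$, where $S$ runs over the maximal sets of consecutive elements of $A_s$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:simples}. In a $\Lambda$-bounded fan, the path $h_s$ is supported on $A_s$. So~\eqref{eq:size} bounds the size of the fan by the stated sum.

Conversely, take for each $s$ a path of largest size supported on $A_s$, and induce the corresponding modules successively. Since
\begin{equation}\label{eq:As}
\#\{s:i\in A_s\}+\#\{s:-i\in A_s\}=\tL_i,
\end{equation}
the result factors through the cyclotomic quotient by Corollary~\ref{cor:upper}. Smaller values of $n$ are obtained by restriction.
\end{proof}

We can also say what the cyclotomic quotients categorify.

\begin{corollary}
Taking characters identifies the rational Grothendieck group of $\bigoplus_nV_n^\Lambda$ with the dual of the right $U$-module
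\[
U\Big/\Bigl(\fk U+\sum_\beta U_\beta U\Bigr),
\]
where the sum is over the orbits $\beta$ such that $\beta_i-\beta_{i+1}>\tL_i$ for some $i\geq0$.
\end{corollary}

\begin{proof}
Characters of $V_n^\Lambda$-modules vanish on this right ideal by Lemma~\ref{lem:invariance} and Proposition~\ref{prop:inequality}. Conversely, let $x\neq0$ be a homogeneous linear form vanishing on it. By Corollary~\ref{cor:bound} and Theorem~\ref{thm:simples}, we can write $x=\sum_Ta_T\ch D(T)$. Among the fans with $a_T\neq0$, take the one for which $v(D(T))$ is largest. The monomial in the $E_j$ with exponents $v(D(T))$ kills all the other terms but not $\ch D(T)$. So $x$ contains a word having a prefix in each $\beta^i(D(T))$. By Lemma~\ref{lem:string}, the fan $T$ is $\Lambda$-bounded. We subtract $a_T\ch D(T)$ and conclude by induction.
\end{proof}

\section{The orbit of the parameter}\label{sec:p}

In this section $\Gamma$ is a union of two disjoint infinite lines, with vertex sets $J$ and $\theta(J)$, and $\lambda$ is supported at a single vertex $o\in J$. For a $V_n$-module $M$, let $\varepsilon_i(M)$ be the largest $m$ such that a word of $M$ begins with $m$ letters $i$.

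\begin{theorem}\label{thm:p}
For every simple $V_n$-module $L$ and every vertex $i$, we have $m_i(L)=\varepsilon_i(L)$.
\end{theorem}

The proof uses $\lambda$ only through the fact that $\psi_0$ is invertible on words not beginning with $o$ or $\theta(o)$, and it does not use the orientation. So we may assume that $i\in J$, and number $J$ by $\Z$ in such a way that $o\geq i$.

\begin{lemma}\label{lem:polynomial}
Let $M$ be an $R_n$-module with no word ending with a letter $j\in J$, $j>i$. Then the series
\[
C(z)=\sum_{\bi}\ \prod_{i_a=i}(z-y_a)\prod_{i_a=i+1}(z-y_a)^{-1}e(\bi)
\]
acts on $M$ as a polynomial in $z$.
\end{lemma}

\begin{proof}
Let $X$ be the one-dimensional $R_l$-module with word $(i+1,\dots,r)$, where $r$ is large. We apply Lemma~\ref{lem:generic} for $R_{n+l}$, with $w$ the permutation which moves $X$ to the front.

Words with $r$ in position $l$ occur only in $\cM_w$. So $\psi_w=\tau_w$ on $M[z]$. Words ending with $(i+1,\dots,r)$ occur only in the summand indexed by $1$, since in any other summand the last letter from $M$ is among the last $l$ letters. Hence $\tau'_w\tau_w=\psi'_w\psi_w$ preserves $M[z]$. For each letter $j$ of $M$ we have $\sum_{k=i+1}^rd(k,j)=\delta_{j,i}-\delta_{j,i+1}$. By Lemma~\ref{lem:generic}(ii), this operator is therefore $\pm C(z)$ on each $e(\bi)M[z]$.
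\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The simple module of the nil-Hecke algebra of $\mathfrak S_m$ is the coinvariant algebra, on which each $y_a$ is nilpotent of order exactly $m$. This gives $m_i(L)\geq\varepsilon_i(L)$. We prove the reverse inequality.

Let $l$ be maximal such that some word of $L$ ends with $l$ letters outside $\{i,\theta(i)\}$. Choose a simple $V_{n-l}\otimes R_l$-submodule $L'\otimes X$ supported on such words. Then $L$ is a quotient of $L'\circ X$, so $m_i(L)\leq m_i(L')$ by Corollary~\ref{cor:upper}. Also $\varepsilon_i(L')\leq\varepsilon_i(L)$. Replacing $L$ by $L'$, we may assume that all words of $L$ end with $i$ or $\theta(i)$.

Crossings between $J$ and $\theta(J)$ are invertible and permute the $y_a$. We regard $\ch L$ as a linear form on $U(\fn)\otimes U(\fn')$, where $\fn$ and $\fn'$ are attached to the two lines. We shall use the following observation:
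\begin{equation}\label{eq:flip}
\text{if a word of $L$ begins with $(\bj,i^m)$ and $\bj$ has letters in $J\setminus\{o\}$, then }\varepsilon_i(L)\geq m.
\end{equation}
Indeed, we can apply $\psi_0$ to the first letter, move the resulting letter of $\theta(J)$ past $i^m$, and repeat.

$\bullet$ \emph{Case $i=o$.} Let $m$ be maximal such that a word of $L$ ends with $i^m$. Then $L$ is a quotient of $L''\circ X$, where $X$ is the simple module with word $i^m$ and no word of $L''$ ends with $i$. By Lemma~\ref{lem:generic}(i), the operator $(y_n-z)^m$ kills the words of $L''\circ X[z]$ ending with $i$. So $y_n^m$ kills those of $L$.

Move the letters of $J$ to the right of those of $\theta(J)$, and read them from right to left. We obtain modules over cyclotomic quiver Hecke algebras of type $A_\infty$ and level $m$. In these algebras $y_a^m=0$ for all $a$, by Hoffnung--Lauda~\cite{HL}. Hence $m_i(L)\leq m$.

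Let $\fu\subseteq\fn$ be the abelian ideal spanned by the segments containing $i$, and let $\mathfrak l$ be the subalgebra generated by the $e_j$ with $j\neq i$. Then
\[
U(\fn)e_i^m=U(\mathfrak l)U(\fu)e_i^m=U(\mathfrak l)e_i^mU(\fu).
\]
Since $\ch L$ is non-zero on $U(\fn)e_i^m\otimes U(\fn')$, observation~\eqref{eq:flip} gives $\varepsilon_i(L)\geq m$.

$\bullet$ \emph{Case $i<o$.} Let $\beta$ be the orbit of the words of $L$, and put $m=\beta_i-\beta_{i+1}$. Define $C'(z)$ like $C(z)$, using the letters $\theta(i),\theta(i+1)$ and the factors $z+y_a$. Both series act on $L$ as polynomials by Lemma~\ref{lem:polynomial}. Their product is $B_n$-invariant, so its coefficients are central. The non-leading ones are nilpotent, and therefore $C(z)C'(z)=z^m$ on $L$.

Apply Lemma~\ref{lem:polynomial} to the last $n-1$ positions of the words beginning with $i$. It shows that $z-y_1$ divides $C(z)$ on these words, hence divides $z^m$. Thus $m_i(L)\leq m$.

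Let $\fn_{\leq i}$ be generated by the $e_j$ with $j\leq i$. Then $U(\fn)=U(\fn_{\leq i})U(\fu')$, where $\fu'$ is spanned by the segments containing a letter greater than $i$. Each of these which contains $i$ also contains $i+1$. The same holds for $\fn'$. So some word of $L$ has a prefix made of letters $j$ and $\theta(j)$ with $j\leq i$, among which $m'\geq m$ are equal to $i$ or $\theta(i)$. This prefix contains neither $o$ nor $\theta(o)$. Using $\psi_0$ and invertible crossings, we may therefore assume that all its letters lie in $J$.

Let $\fu''$ be the span of the $e_{[a,i]}$, an abelian ideal of $\fn_{\leq i}$. Its symmetric power $S^{m'}(\fu'')$ is generated by $e_i^{m'}$ under the adjoint action of $\fn_{\leq i-1}$. So the part of $U(\fn_{\leq i})$ of degree $m'$ in $e_i$ is $U(\fn_{\leq i-1})e_i^{m'}U(\fn_{\leq i-1})$. Now~\eqref{eq:flip} gives $\varepsilon_i(L)\geq m'\geq m$.
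\end{proof}

\section{Cyclotomic quotients of affine Hecke algebras of type B and D}\label{sec:Hecke}

Put $P=\{\pm p^{\pm1}\}$ if $p^2\neq1$, and $P=\{\pm1,\pm q^{\pm2}\}$ if $p^2=1$. Let $\Gamma_\Lambda$ be the full subquiver of a Hecke quiver on the support of $\tL$. As before, $\gamma$ is the indicator function of $\{\pm1\}$.

\begin{proposition}\label{prop:reduction}
If $f$ has no root in $P$, then $H^\Lambda(B_n)\simeq V_n^{\tL}(\Gamma_\Lambda,0,\gamma)$. Moreover $f(X_a)=0$ in $H^\Lambda(B_n)$ for every $a$.
\end{proposition}

\begin{proof}
In the cyclotomic quotient, $e(\bi)=0$ whenever $i_1\in P$. If $i_1\notin P$, then relations~\eqref{rel:psi0} and~\eqref{rel:braid} are the same for the parameters of~\ref{K:iso} as for $(0,\gamma)$. For $p^2=1$ this uses that $Q_{i_2i_1}=1$ when $i_2=\pm1$. So $H^\Lambda(B_n)\simeq V_n^\Lambda(\Gamma,0,\gamma)$. We conclude by~\eqref{eq:tilde} and Proposition~\ref{prop:propagation}.
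\end{proof}

\subsection{Type B}

\begin{proof}[Proof of Theorem B]
The connected components of $\Gamma_\Lambda$ are strings. Group them into orbits $\Gamma^{(j)}$ under inversion. Each $\Gamma^{(j)}$ embeds as a $\theta$-stable full subquiver of a linear quiver. A string equal to its inverse is centred at $0$, in $\Z$ or in $\frac12+\Z$ according to the parity of its length. A pair $S\sqcup S^{-1}$ is sent to $\pm\{\frac32,\frac52,\dots,|S|+\frac12\}$. We transport $\tL$ along these embeddings and extend it by zero. This defines the bounded fans of the statement.

By Proposition~\ref{prop:propagation}, the cyclotomic quotient for $\Gamma^{(j)}$ equals the one for the linear quiver. The theorem now follows from Proposition~\ref{prop:reduction}, the decomposition~\ref{K:dec} and Theorem~\ref{thm:simples}.
\end{proof}

\begin{proof}[Proof of Theorem A]
$\bullet$ \emph{Existence of modules.} The algebra $\widehat H(B_n)$ has one-dimensional modules with $g_0\in\{p,-p^{-1}\}$, $X_1=\pm g_0$ and $g_b=q$ for $b\geq1$. So $H^\Lambda(B_n)\neq0$ for all $n$ if $f$ has a root in $P$.

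Let $S$ be a string. If $\nu(S)<\infty$, then~\eqref{eq:size} provides an $R_{\nu(S)}$-module $X(h)$ with letters in $S$ on which all $y_a$ vanish. If $\nu(S)=\infty$, the one-dimensional $R_l$-module with word $(x,xq^2,xq^4,\dots)$, where $x\in S$, has these properties for every $l$. Take a family of strings as in~\eqref{eq:N} and induce these modules successively. By Corollary~\ref{cor:upper} and~\ref{K:iso}, we obtain a module over the cyclotomic quotient. By restriction, $H^\Lambda(B_n)\neq0$ for all $n\leq N(\Lambda)$.

\medskip
From now on $f$ has no root in $P$ and $N(\Lambda)<\infty$. A complete orbit $O$ in $\Gamma_\Lambda$ must then satisfy $O=O^{-1}$ and $\min_{i\in O}\tL_i=1$, since otherwise it would be an allowed string in~\eqref{eq:N}.

$\bullet$ \emph{End of the proof of (ii).} By hypothesis there is no such orbit. We reduce to linear quivers as in the proof of Theorem~B. If $H^\Lambda(B_n)\neq0$, then~\ref{K:dec} and Corollary~\ref{cor:threshold} give $n\leq\sum\nu(S)$, where $S$ runs over the maximal strings of the sets $A_s$ for all the $\Gamma^{(j)}$. By~\eqref{eq:As} this family is allowed in~\eqref{eq:N}. So $n\leq N(\Lambda)$, and this family attains the maximum.

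$\bullet$ \emph{End of the proof of (i).} By Proposition~\ref{prop:reduction}, \ref{K:dec} and Corollary~\ref{cor:threshold}, it remains to bound $n$ when $\Gamma_\Lambda$ is one complete orbit $O$ containing a vertex $i$ with $\tL_i=1$. We work with $\lambda=0$.

We claim that every non-zero $V_n^\Lambda$-module has a word without the letter $i$. Let $M$ be a counterexample with $n$ minimal. For $j\neq i$, the words of $M$ ending with $j$ give a $V_{n-1}^\Lambda$-module all of whose words contain $i$, so this module is zero. Hence all words of $M$ end with $i$, and $y_n=0$ by Proposition~\ref{prop:propagation}. This contradicts Lemma~\ref{lem:scalar}.

If $V_n^\Lambda\neq0$, the words without $i$ therefore give a non-zero $R_n$-module $X$ for the line $O\setminus\{i\}$. By Proposition~\ref{prop:propagation} it satisfies $m'_j(X)\leq\Lambda_j$ for all $j$. Identify this line with $\{\frac32,\dots,|O|-\frac12\}$ in the linear quiver $\frac12+\Z$. By Corollary~\ref{cor:upper}, the module $K\circ X$ for that quiver factors through a cyclotomic quotient whose exponents do not depend on $n$. Corollary~\ref{cor:threshold} then bounds $n$.
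\end{proof}

\begin{example}
Let $p,q$ be generic. For $f=(X-1)^m$, the algebra $H^\Lambda(B_n)$ is non-zero exactly when $n\leq\lfloor m/2\rfloor$. Now let
\[
f=\prod_{k=0}^{2}(X-xq^{2k})^2(X-x^{-1}q^{-2k})^2.
\]
For generic $x$ the threshold is $8$, attained by two strings of length $3$. For $x=q$ it is $12$, attained by one string of length $6$.
\end{example}

\begin{corollary}\label{cor:generic}
Assume that $q$ is not a root of unity and that $\pm p^2\notin q^{2\Z}$. Let $L$ be a simple $\widehat H(B_n)$-module, and let $(L_x)$ be the family of simple modules attached to it by~\ref{K:dec}, one for each orbit $I_x$. For any $\Lambda$, the module $L$ factors through $H^\Lambda(B_n)$ if and only if the following two conditions hold.
\begin{itemize}
\item For $I_x=I_{\pm p}$ and each $i\in I_x$, no word of $L_x$ begins with $\Lambda_i+1$ letters $i$.
\item For every other orbit, the fan of $L_x$ is $\Lambda$-bounded.
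\end{itemize}
\end{corollary}

\begin{proof}
The hypotheses imply that $I_p$ and $I_{-p}$ are distinct and that each is as in Section~\ref{sec:p}. So Theorem~\ref{thm:p} applies to them. On the other orbits we have $\lambda=0$. The letters of $L_x$ lie in a finite union $S\cup S^{-1}$ of strings, which we embed in a linear quiver as in the proof of Theorem~B. This defines the fan of $L_x$, and Theorem~\ref{thm:simples} applies.
\end{proof}

\subsection{Type D}

Let $p=1$ and $n\geq1$, and assume that $\Lambda_i=\Lambda_{i^{-1}}$ for all $i$. The cyclotomic quotient $H^\Lambda(D_n)$ of the affine Hecke algebra of type~D is then isomorphic to the subalgebra of $V_n^\Lambda(\Gamma,0,0)$ fixed by the involution $\iota$ which negates $\psi_0$ and fixes the other generators (see \cite{PAWD} and \cite[\S\S5.1, 6.2]{PAR}).

\begin{corollary}
Assume moreover that $f$ has no root among $\pm1,\pm q^{\pm2}$, and that its roots contain no complete $q^2$-orbit. Then $H^\Lambda(D_n)\neq0$ if and only if $n\leq N(\Lambda)$. Its simple modules are indexed by the pairs consisting of a sign and a tuple of fans as in Theorem~B.
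\end{corollary}

\begin{proof}
Proposition~\ref{prop:reduction} applies, so the conclusions of Theorems~A(ii) and~B hold for $A=H^\Lambda(B_n)$. The involution $\theta$ has no fixed point on $\Gamma_\Lambda$. Choose a set of representatives for its orbits on the vertices. Let $e_+$ and $e_-$ be the sums of the $e(\bi)$ having respectively an even and an odd number of letters in this set. Then $\iota$ is conjugation by $e_+-e_-$, so
\[
H^\Lambda(D_n)\simeq e_+Ae_+\times e_-Ae_- .
\]
The invertible element $\psi_0$ conjugates $e_+$ to $e_-$, and $e_++e_-=1$. Hence both factors are Morita equivalent to $A$.
\end{proof}

\end{document}
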